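\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Hilbert Functions of General Subspace Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\begin{abstract}
Derksen's formula gives the Hilbert function of the ideal $I$ of $m$ transversal subspaces in degrees $d\geq m$. For general subspaces of arbitrary dimensions, we determine the Hilbert function in all but a bounded number of degrees. There are an explicit number $\theta$ and a constant $C$, the latter depending only on the dimension of the ambient space, such that $I_d=0$ for $d\leq\theta-C$ and Derksen's formula holds for $d\geq\theta+C$. This also gives the regularity of $I$ up to an additive constant. In codimension $2$ the regularity is $\xi\sqrt{2m}+O(1)$, where $\xi$ is the largest zero of a Hermite polynomial. We include an application to Generalized Principal Component Analysis.
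\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a vector space of dimension $n=N+1$ over an algebraically closed field $K$ of any characteristic. Let $I$ be the vanishing ideal of a subspace arrangement
$$
{\mathcal A}=V_1\cup\cdots\cup V_m\subseteq V.
$$
For transversal subspaces, Derksen \cite{D} computed the Hilbert polynomial of $I$ and showed that it equals the Hilbert function in degrees $d\geq m$ (see \cite{CT2} for a generalization of the first statement). Much less is known in lower degrees, even if the subspaces are general. In projective terms, the Hilbert function is known for points and lines \cite{HH}, for lines together with one plane \cite{CCG1}, and in degree $2$ \cite{CCG2}. For general subspaces of codimension at least $2$, Conca and Tsakiris \cite{CT1} improved the bound $\reg(I)\leq m$ of \cite{DS}. Hong, Huang and Tsakiris \cite{HHT} then proved that $\reg(I)=O(\sqrt m)$, and that this order is attained in codimension $2$.

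We show that the Hilbert function of a general arrangement is zero up to an explicit threshold and is given by Derksen's formula beyond it, apart from a number of degrees that is bounded in terms of $N$ alone (Theorem~\ref{main}). The subspaces may have different dimensions and may intersect. The initial degree and the regularity of $I$ follow up to an additive constant (Corollaries~\ref{correg} and~\ref{corequal}). We do not determine the Hilbert function in the remaining degrees; Conjecture~\ref{conj} says what we expect there.

The proof starts with a toric degeneration, a familiar tool in interpolation problems (see for example \cite{Br}), which leads to products of projective lines. The threshold for these products is Shearer's bound from the Lov\'asz local lemma \cite{Sh,SS}. Our treatment of them adapts an idea of He, Li, Sun and Zhang \cite{HLSZ}, who proved that this bound is tight in the quantum local lemma. This gives the Hilbert function up to a small relative error. We then remove the error away from the threshold (Section~\ref{secaway}) and approach the threshold to within a constant (Section~\ref{secnear}). For subspaces of equal dimension that are disjoint in $\PP^N$, estimates of comparable strength can be obtained in characteristic $0$ from the method of Blomenhofer and Casarotti \cite{BC}. That method concerns direct sums, so it does not cover intersecting subspaces.

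\section{Hilbert polynomials and regularity}
Put $R=K[V]$ and $h_I(d)=\dim I_d$. Let $c_i$ be the codimension of $V_i$, where $1\leq c_i\leq N$, and let $m_c$ be the number of indices $i$ with $c_i=c$. A statement holds for a \emph{general} arrangement if it holds on a nonempty open subset of the product of Grassmannians. General arrangements are \emph{transversal}: every intersection of some of the $V_i$ has the least possible dimension.

The \emph{initial degree} $\alpha(I)$ is the least $d$ with $I_d\neq0$. If $X\subset\PP^N$ is the projective arrangement, then $\reg(I)\leq d$ means that $H^i(\II_X(d-i))=0$ for all $i>0$. We write $[z^k]F$ for the coefficient of $z^k$ in a power series $F$, and define
$$
P(d)=[z^N]\,\frac{\prod_{i=1}^m(1-z^{c_i})}{(1-z)^{d+1}}
=\sum_S(-1)^{|S|}\binom{d+N-c_S}{N-c_S}.
$$
The sum is over all $S\subseteq\{1,\dots,m\}$ with $c_S:=\sum_{i\in S}c_i\leq N$.

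\begin{theorem}[\cite{DS,D}]\label{old}
For a transversal arrangement, $\reg(I)\leq m$ and $h_I(d)=P(d)$ for all $d\geq m$.
\end{theorem}

\section{Main results}
Define the polynomial
$$
Q(y)=[z^N]\exp\Big(yz-\sum_{i=1}^m z^{c_i}\Big).
$$
We will see in Section~\ref{secnear} that $Q$ has a real zero. Let $\theta$ be its largest real zero.

\begin{theorem}\label{main}
For every $N$ there is an integer $C$ with the following property. For all $m$ and all $c_1,\dots,c_m$, the ideal of a general arrangement satisfies
$$
h_I(d)=\begin{cases}0&\text{if } d\leq\theta-C,\\ P(d)&\text{if } d\geq\theta+C.\end{cases}
$$
Moreover, $\reg(I)\leq\theta+C$.
\end{theorem}

\begin{corollary}\label{correg}
For a general arrangement,
$$
\theta-C<\alpha(I)\leq\reg(I)\leq\theta+C.
$$
In particular, the Betti table of $I$ has at most $2C$ nonzero rows.
\end{corollary}
\begin{proof}
The nonzero rows are indexed by integers between $\alpha(I)$ and $\reg(I)$.
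\end{proof}

\begin{corollary}\label{corequal}
Let $\gamma_{N,c}$ be the largest real zero of
$$
\sum_{0\leq k\leq N/c}\frac{(-1)^k\,y^{N-kc}}{k!\,(N-kc)!}.
$$
For $m\geq1$ general subspaces of codimension $c$, both $\alpha(I)$ and $\reg(I)$ differ from $\gamma_{N,c}\,m^{1/c}$ by at most $C$.
\end{corollary}
\begin{proof}
The substitution $z\mapsto m^{-1/c}z$ shows that $\theta=\gamma_{N,c}\,m^{1/c}$.
\end{proof}

Our proof does not give an explicit value of $C$. The series that defines $P(d)$ is the one in Fr\"oberg's conjecture \cite{F} for forms of degrees $c_1,\dots,c_m$ in $d+1$ variables. This suggests an answer in every degree, which we have not been able to prove.

\begin{conjecture}\label{conj}
For a general arrangement and $d\geq0$, we have $h_I(d)=P(d)$ if the coefficients of $1,z,\dots,z^N$ in $(1-z)^{-d-1}\prod_i(1-z^{c_i})$ are all positive, and $h_I(d)=0$ otherwise.
\end{conjecture}

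For subspaces that are pairwise disjoint in $\PP^N$, this is the conjecture of Carlini, Catalisano and Geramita \cite{CCG1}. The analogy with forms also gives two degrees beyond Theorem~\ref{old}, for all $m$ and $N$. The case $d=m-1$ in codimension $2$ is in \cite{CT1}.

\begin{proposition}\label{twomore}
Suppose that $K$ has characteristic $0$. For a general arrangement, $h_I(d)=\max(P(d),0)$ for all $d\geq\max(m-2,0)$.
\end{proposition}

\section{Examples}
\begin{example}
Let all $c_i$ be $2$. Then
$$
N!\,Q(y)=(2m)^{N/2}\,\mathit{He}_N\big(y/\sqrt{2m}\big),
$$
where $\mathit{He}_N$ is the monic Hermite polynomial for the weight $\exp(-y^2/2)$. If $\xi_N$ is its largest zero, we get
$$
\reg(I)=\xi_N\sqrt{2m}+O(1).
$$
The bounds of \cite{HHT} place $\reg(I)/\sqrt m$ asymptotically between $3$ and $(N-1)\sqrt2$ for $N\geq4$. The true limit is $\sqrt2\,\xi_N$, which is asymptotic to $\sqrt{8N}$.
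\end{example}

\begin{example}
For $m_2$ planes, $m_3$ lines and $m_4$ points in $\PP^4$ we have
$$
Q(y)=\frac{y^4}{24}-\frac{m_2y^2}{2}-m_3y-m_4+\frac{m_2^2}{2}.
$$
The last term accounts for the points where two planes meet. For $m$ planes alone, $\theta=\sqrt{(6+2\sqrt6)m}\approx3.30\sqrt m$.
\end{example}

\begin{example}
Transversality is not enough for Theorem~\ref{main}. Any $m$ collinear points of $\PP^2$ are transversal and have $\theta=\sqrt{2m}$, but $h_I(m-2)\neq P(m-2)$.

The constant $C$ has to depend on $N$. By \cite{CT1}, the ideal of $2N-1$ general subspaces of codimension $2$ has regularity $2N-2$, whereas $\theta$ is asymptotic to $4N$.
\end{example}

\section{Arrangements in products of projective spaces}
Let $\bN=(N_1,\dots,N_r)\in\N^r$ and $Y=\PP^{N_1}\times\cdots\times\PP^{N_r}$. We compare vectors coordinatewise and use the multi-index notation $|k|$, $k!$, $z^k$. We write $\eps_v$ for the $v$-th unit vector and $\one=(1,\dots,1)$.

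A \emph{type} is a nonzero $\tau\in\N^r$. A \emph{subspace of type $\tau$} is a product of linear subspaces of codimensions $\tau_1,\dots,\tau_r$. It is empty unless $\tau\leq\bN$, and we ignore the other types. Factors $\PP^0$ may be dropped.

\begin{definition}
A \emph{system} $D$ consists of $\bN$, a vector of positive integers $e=(e_1,\dots,e_r)$, called its \emph{parameters}, and numbers $m_\tau\in\N$. Let $X\subseteq Y$ be the union of $m_\tau$ generic subspaces of type $\tau$, for all $\tau$. We put
$$
h(D)=h^0(Y,\II_X(e-\one)),\qquad\chi(D)=\chi(Y,\II_X(e-\one)).
$$
The \emph{density} of $D$ is the vector $\rho$ with $\rho_\tau=m_\tau/e^\tau$. For $k\leq\bN$, we write $D|k$ for the system obtained by replacing $\bN$ with $k$.
\end{definition}

Here \emph{generic} means that the coordinates of the subspaces are algebraically independent over $K$, and we work over the algebraic closure of the field that they generate. By semicontinuity, $h(D)$ is the minimum of $h^0$ over all positions of the subspaces, and general subspaces over $K$ attain it. It is nondecreasing in $e$ and nonincreasing in the $m_\tau$. Restriction to a generic subspace of type $\bN-k$ shows that
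\begin{equation}\label{restrict}
h(D|k)=0\ \Longrightarrow\ h(D)=0.
\end{equation}

Near any point, the components of $X$ are defined by disjoint sets of local coordinates. So if $W$ is a further generic subspace, then $\II_X$ and $\II_W$ are Tor-independent, their tensor product is $\II_{X\cup W}$, and the sequence
\begin{equation}\label{ses}
0\to\II_{X\cup W}\to\II_X\to\II_{X\cap W,\,W}\to0
\end{equation}
is exact. Also, $X\cap W$ is a generic arrangement in $W$. The same holds if $W$ is the preimage of a coordinate hyperplane in one factor. Induction on the number of subspaces gives
\begin{equation}\label{chi}
\chi(D)=[z^\bN]\,\frac{\prod_\tau(1-z^\tau)^{m_\tau}}{\prod_v(1-z_v)^{e_v}}.
\end{equation}

Define polynomials $a_k(\rho)$ by
$$
\exp\Big(\sum_vz_v-\sum_\tau\rho_\tau z^\tau\Big)=\sum_k a_k(\rho)z^k,
$$
with $a_k=0$ if $k\notin\N^r$. Replace $z_v$ by $z_v/e_v$ in the series in \eqref{chi} and expand its logarithm. This gives
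\begin{equation}\label{asymp}
\chi(D)=e^\bN\big(a_\bN(\rho)+O(1/\min_v e_v)\big),
\end{equation}
uniformly for bounded $\rho$. There is no error term if $\bN\leq\one$. Differentiation gives
\begin{equation}\label{rec}
\frac{\partial a_k}{\partial\rho_\tau}=-a_{k-\tau},\qquad
k_va_k=a_{k-\eps_v}-\sum_\tau\tau_v\rho_\tau a_{k-\tau}.
\end{equation}
Let
$$
\Omega_\bN=\{\rho\geq0\mid a_k(\rho)>0\text{ for all }0\leq k\leq\bN\}.
$$
This set is open in the nonnegative orthant, where we take all boundaries and neighborhoods, using the maximum norm. It is a case of Shearer's region, and parts (a) and (b) of the next lemma are standard in that setting \cite{SS}.

\begin{lemma}\label{omega}
\emph{(a)} If $\rho\in\Omega_\bN$ and $0\leq\rho'\leq\rho$, then $\rho'\in\Omega_\bN$. Moreover $\rho_\tau<1$ for all $\tau$.

\emph{(b)} On $\partial\Omega_\bN$ we have $a_\bN=0$.

\emph{(c)} If $r=1$, $\rho\in\partial\Omega_N$ and $\rho_1=0$, then $a_k(\rho)>0$ for all $0\leq k<N$.
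\end{lemma}
\begin{proof}
(a) By \eqref{rec} and induction on $|k|$, each $a_k$ with $k\leq\bN$ is nonincreasing and positive on the box between $0$ and $\rho$. If we set all coordinates other than $\rho_\tau$ to zero, then $a_\tau=1/\tau!-\rho_\tau$.

(b) On the boundary, all $a_k$ with $k\leq\bN$ are nonnegative and one of them vanishes. Now use $k_va_k\leq a_{k-\eps_v}$.

(c) Let $j$ be minimal with $a_j=0$. By \eqref{rec}, $\rho_c>0$ for some $c$ with $2\leq c\leq j$. If $j<N$, then $(j+1)a_{j+1}\leq-c\rho_ca_{j+1-c}<0$, a contradiction.
\end{proof}

By (b), the function $a_\bN^+$ that equals $a_\bN$ on $\Omega_\bN$ and $0$ elsewhere is continuous.

Suppose that $\bN'$ is obtained from $\bN$ by breaking each entry into a sum. A vector $k'\leq\bN'$ then gives a vector $k\leq\bN$ by adding up the corresponding entries. Substituting a sum of variables for each $z_v$ shows that
\begin{equation}\label{refine}
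\rho'_{\tau'}=\frac{\tau!}{\tau'!}\,\rho_\tau\ \text{ for all }\tau'
\quad\Longrightarrow\quad
a_{k'}(\rho')=\frac{k!}{k'!}\,a_k(\rho).
\end{equation}
In this case $\rho'\in\Omega_{\bN'}$ if and only if $\rho\in\Omega_\bN$.

\begin{lemma}[Splitting]\label{split}
Let $D$ be a system on $Y_0\times\PP^\nu$, and write its last parameter as $e'+e''$ with $e',e''\geq1$. For each subspace, of type $(\tau,c)$ say, choose a decomposition $c=c'+c''$ with $c',c''\geq0$. For $0\leq j\leq\nu$, let $E_j$ be the system on $Y_0\times\PP^j\times\PP^{\nu-j}$ with last parameters $e',e''$ in which this subspace has type $(\tau,c',c'')$. Then
$$
\chi(D)=\sum_{j=0}^\nu\chi(E_j),\qquad h(D)\leq\sum_{j=0}^\nu h(E_j).
$$
\end{lemma}
\begin{proof}
The equality follows from \eqref{chi}. For the inequality, work over $K((t))$. Take each subspace to be $Z\times L$, where $Z\subseteq Y_0$ is general and $L$ is defined by $c'$ equations $\sum_i\alpha_ix_i=0$ and $c''$ equations $\sum_i\beta_it^{-i}x_i=0$. All coefficients $\alpha_i,\beta_i\in K$ are general.

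Put $a=e'$ and $d=e'+e''-1$. For a monomial $\mu=x_{i_1}\cdots x_{i_d}$ with $i_1\leq\cdots\leq i_d$, let $w(\mu)=\sum_{k>a}i_k$. Consider the $K[[t]]$-lattice of sections spanned by the products of the $t^{-w(\mu)}\mu$ with sections on $Y_0$. Its elements that vanish on the arrangement form a saturated sublattice. The reduction $U$ of this sublattice modulo $t$ has dimension at least $h(D)$. We write elements of $U$ as combinations of the monomials $\mu$, with sections on $Y_0$ as coefficients.

Fix $j$, substitute $x_i=t^{(i-j)_+}u_i$, and multiply by $t^{(d-a)j}$. Here $y_+=\max(y,0)$. The element $t^{-w(\mu)}\mu$ becomes $u_{i_1}\cdots u_{i_d}$ times $t$ to the power
$$
\sum_{k\leq a}(i_k-j)_++\sum_{k>a}(j-i_k)_+.
$$
This exponent is nonnegative. It is zero exactly when $i_k\leq j$ for $k\leq a$ and $i_k\geq j$ for $k>a$. For $F\in U$, let $F_j$ be the part of $F$ on these monomials, written in the variables $u_i$.

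After rescaling, the equations of $L$ reduce modulo $t$ to
$$
\sum_{i\leq j}\alpha_iu_i=0,\qquad\sum_{i\geq j}\beta_iu_i=0.
$$
Suppose that $c'\leq j$ and $c''\leq\nu-j$. In the chart $u_j=1$ these equations are independent, and they define a dense open part of a general product $L'\times L''\subseteq\PP^j\times\PP^{\nu-j}$. Every solution lifts to $K[[t]]$, so $F_j$ vanishes on this part of $Z\times L'\times L''$.

Let $U_j\subseteq U$ consist of the elements that involve only monomials with $i_a\geq j$. For $F\in U_j$, the part $F_j$ consists exactly of the terms with $i_a=j$. Each such monomial is $u_j$ times a monomial of degree $e'-1$ in $u_0,\dots,u_j$ times a monomial of degree $e''-1$ in $u_j,\dots,u_\nu$. So $F\mapsto F_j$ embeds $U_j/U_{j+1}$ in a space of dimension $h(E_j)$.
\end{proof}

The next lemma treats products of lines. The idea of dividing one factor among the types, in proportions given by ratios of the $a_k$, comes from \cite{HLSZ}.

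\begin{lemma}\label{cube}
Let $D$ be a system with $\bN=\one\in\N^r$, and put $D^\circ=D|(\one-\eps_r)$.

\emph{(a)} For every rational $\rho\geq0$ there is a positive integer $b_0$ such that $h(D)\leq a^+_\one(\rho)e^\one$ whenever $D$ has density $\rho$ and $b_0$ divides all $e_v$.

\emph{(b)} For every rational $\rho^\circ\in\Omega_{\one-\eps_r}$ there is a positive integer $b_0$ with the following property. Suppose that $D^\circ$ has density $\rho^\circ$ and that $b_0$ divides $e_1,\dots,e_{r-1}$. Then $h(D)=0$ if $\chi(D)\leq-2^r\chi(D^\circ)$, and $h(D)\leq\chi(D)$ if $\chi(D)\geq2^r\chi(D^\circ)$.
\end{lemma}
\begin{proof}
We use induction on $r$. Part (a) is trivial for $r=0$.

(b) By induction we may assume that $h(D|k)\leq\chi(D|k)$ for all $k\leq\one-\eps_r$. For each type $\tau$ with $\tau_r=1$, put
$$
\kappa_\tau=\frac{a_{\one-\eps_r}(\rho^\circ)}{a_{\one-\tau}(\rho^\circ)},\qquad
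s_\tau=\kappa_\tau e^{\tau-\eps_r}.
$$
We may assume that the $s_\tau$ are integers. By \eqref{chi},
\begin{equation}\label{cubechi}
\chi(D)=\Big(e_r-\sum_{\tau_r=1}\frac{m_\tau}{s_\tau}\Big)\chi(D^\circ).
\end{equation}

Place $s_\tau$ subspaces of type $\tau$ generically in one fiber of the projection to the last factor. We claim that a section vanishing on these and on the subspaces of $D^\circ$ vanishes on the fiber. If $\tau=\eps_r$, then $s_\tau=1$ and the subspace is the fiber itself. Otherwise, the system on the fiber has density $\rho^\circ$ with $\kappa_\tau$ added to the coordinate $\tau-\eps_r$. At this density $a_{\one-\eps_r}=0$, so the claim follows from (a) for $r-1$, for suitable $b_0$. Using distinct fibers, we obtain
\begin{equation}\label{cubeh}
h(D)\leq\Big(e_r-\sum_{\tau_r=1}\Big\lfloor\frac{m_\tau}{s_\tau}\Big\rfloor\Big)_+\chi(D^\circ).
\end{equation}
This proves the first assertion.

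For the second, round each $m_\tau$ with $\tau_r=1$ up to a multiple of $s_\tau$. The new system has $\chi\geq0$, so it satisfies $h\leq\chi$ by \eqref{cubechi} and \eqref{cubeh}. Removing a subspace of type $\tau$ increases $\chi$ by $\chi(D|(\one-\tau))$. By \eqref{ses} it increases $h$ by at most $h(D|(\one-\tau))$, which is no larger. Hence $h(D)\leq\chi(D)$.

(a) Suppose first that $\rho\notin\Omega_\one$, and choose a minimal $k$ with $a_k(\rho)\leq0$. By \eqref{restrict} and induction we may assume that $k=\one$. Then the argument above applies. If $e_r$ is sufficiently divisible, the numbers $m_\tau/s_\tau=\rho_\tau e_r/\kappa_\tau$ are integers, and \eqref{cubechi} and \eqref{cubeh} give $h(D)=0$.

If $\rho\in\Omega_\one$, add $a_\one(\rho)e^\one$ generic points. The new density has $a_\one=0$, so the first case applies to it. Each point lowers $h$ by at most $1$.
\end{proof}

\begin{proposition}\label{approx}
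Fix $\bN$. As $\min_ve_v\to\infty$ we have
$$
h(D)\leq\big(a_\bN^+(\rho)+o(1)\big)e^\bN,
$$
uniformly for bounded $\rho$.
\end{proposition}
\begin{proof}
First let $\bN=\one$. Fix a large integer $q$ and put $\rho'_\tau=(\lfloor q\rho_\tau\rfloor-1)_+/q$. Only finitely many $\rho'$ occur, so one $b_0$ serves for all of them in Lemma~\ref{cube}(a). Round each $e_v$ up to a sufficiently divisible $e'_v=e_v+O(1)$. For large $e$ we have $\rho'_\tau(e')^\tau\leq m_\tau$. Hence $h(D)\leq a^+_\one(\rho')(e')^\one$, and the assertion follows from the continuity of $a_\one^+$.

In general, fix a large integer $M$ and write each $e_v$ as a sum of $M$ nearly equal parts. Apply Lemma~\ref{split} repeatedly to split every factor into $M$ factors. For each refinement $\tau'$ of a type $\tau$, give the type $\tau'$ to $\lfloor m_\tau M^{-|\tau|}\tau!/\tau'!\rfloor$ of the subspaces of type $\tau$, and discard those left over. We get one system for each way of writing every $N_v$ as an ordered sum of $M$ nonnegative integers.

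At most $M^{|\bN|}/\bN!$ of these systems live on products of lines. Their densities differ by $o(1)$ from those in \eqref{refine}. So each of them has
$$
h\leq\big(\bN!\,a_\bN^+(\rho)+o(1)\big)e^\bN M^{-|\bN|}.
$$
There are $O(M^{|\bN|-1})$ other systems, and each has $h\leq(1+o(1))e^\bN M^{-|\bN|}$, even without imposing any subspaces. Add these bounds and let $M$ grow.
\end{proof}

\section{Vanishing away from the threshold}\label{secaway}
In this section $R$ is the multihomogeneous coordinate ring of $Y$. The following lemma rests on a standard property of elements of maximal rank in a linear space of matrices.

\begin{lemma}\label{square}
Let $M$ be a $\Z^r$-graded $R$-module. If $\dim M_{a+k}<\dim R_k$, then there is a nonzero $G\in R_k$ with $G^2M_a=0$.
\end{lemma}
\begin{proof}
Choose $w\in M_a$ with $\dim R_kw$ maximal. There is a nonzero $G\in R_k$ with $Gw=0$. Let $G_1w,\dots,G_pw$ be a basis of $R_kw$, and let $w'\in M_a$. If $Gw'\notin R_kw$, then for a general scalar $t$ the vectors $G_i(w+tw')$ and $G(w+tw')=tGw'$ are independent, contradicting maximality. So $Gw'=G'w$ for some $G'\in R_k$, and $G^2w'=G'Gw=0$.
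\end{proof}

\begin{proposition}\label{away}
Fix $\bN$ and a compact set $\BB$ of densities. The following hold for all systems $D$ with density in $\BB$ and with $\min_ve_v$ sufficiently large.

\emph{(a)} If $\BB$ is disjoint from the closure of $\Omega_\bN$, then $h(D)=0$.

\emph{(b)} If $\BB\subset\Omega_\bN$, then $H^i(\II_X(e-\one))=0$ for all $i>0$. In particular, $h(D)=\chi(D)$.
\end{proposition}
\begin{proof}
Put $N=|\bN|$. We may assume that all $N_v$ are positive.

(a) Put $k_v=\lceil\delta e_v\rceil$. If $\delta>0$ is small in terms of $\BB$, then the same arrangement with parameters $e+k$ still has density outside $\Omega_\bN$. By Proposition~\ref{approx} it has $h=o(e^\bN)$. But if $h(D)>0$, it has $h\geq\dim R_k\geq\delta^Ne^\bN/\bN!$.

(b) We use induction on $N$, the case $N=0$ being trivial. Choose $0<\delta<1$ with $(1-\delta)^{-N}\BB\subset\Omega_\bN$. Let $X'$ be the union of any subset of the subspaces of $X$, and let $f\geq(1-\delta)e$. By Lemma~\ref{omega}(a), the density of $X'$ with parameters $f$ lies in a fixed compact subset of $\Omega_\bN$. Define a graded $R$-module by
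$$
M(X')_f=H^1(\II_{X'}(f-\one)).
$$

\emph{Step 1: higher cohomology.} Let $H$ be given by a coordinate $x$ of the $v$-th factor. By induction, $\II_{X'\cap H,\,H}(f-\one)$ has no higher cohomology. Therefore
\begin{equation}\label{onto}
x\colon M(X')_{f-\eps_v}\to M(X')_f\quad\text{is surjective,}
\end{equation}
and the corresponding maps on $H^i$ are bijective for $i\geq2$. By Serre vanishing,
\begin{equation}\label{higher}
H^i(\II_{X'}(f-\one))=0\qquad(i\geq2).
\end{equation}
Now Proposition~\ref{approx} and \eqref{asymp} give $\dim M(X')_f=o(e^\bN)$ for $(1-\delta)e\leq f\leq e$, uniformly in $X'$.

\emph{Step 2: annihilators.} Put
$$
a_v=\lceil(1-\delta)e_v\rceil+N,\qquad k_v=\Big\lfloor\frac{\delta e_v}{4N+4}\Big\rfloor.
$$
For large $e$ we have $a+N\one+2(N+1)k\leq e$ and $\dim M(X')_{a+k}<\dim R_k$. By Lemma~\ref{square}, the space
$$
A(X')=\{G\in R_{2k}\mid G\,M(X')_a=0\}
$$
is nonzero for every $X'$.

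Let $W$ be one of the subspaces of $X$ that is not in $X'$. Tensor the Koszul resolution of $\II_W$ with $\II_{X'}$. The result is a resolution of $\II_{X'\cup W}$. Let $f\geq a$. By \eqref{higher}, the linear equations of $W$ give a surjection onto $M(X'\cup W)_{f+\one}$ from a sum of spaces $M(X')_{f+\one-\eps_v}$, compatible with multiplication by $R$. Together with \eqref{onto}, this shows that a form which kills $M(X')_f$ also kills $M(X'\cup W)_{f+\one}$. Consequently, if $X'$ omits at most $N$ subspaces of $X$, then
$$
A(X')\subseteq B:=\{G\in R_{2k}\mid G\,M(X)_{a+N\one}=0\}.
$$

\emph{Step 3: $B$ has no base points.} Let $p$ be a point of $Y$; its coordinates may depend on $X$. The field $K'=K(p)$ has transcendence degree at most $N$ over $K$. So all but at most $N$ of the coordinates of $X$ are algebraically independent over $K'$. After omitting at most $N$ subspaces, we get an arrangement $X'$ that is generic over $K'$.

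Since $A(X')\neq0$, some $p'\in Y(K)$ is not a base point of $A(X')$. Choose $g\in\prod_v\mathrm{GL}_{N_v+1}(K')$ with $gp'=p$. Then $p$ is not a base point of $A(gX')=gA(X')$. Both $gX'$ and $X'$ are generic over $K'$, and $p$ is defined over $K'$. Hence $p$ is not a base point of $A(X')\subseteq B$ either.

\emph{Step 4: conclusion.} Choose $N+1$ elements of $B$ without a common zero. Twist their Koszul complex by $\OO(2(N+1)k)$. It is exact and its terms have no higher cohomology, so $R_{2(N+1)k}=B\,R_{2Nk}$. Thus $R_{2(N+1)k}$ kills $M(X)_{a+N\one}$. By \eqref{onto}, $M(X)_e=0$.
\end{proof}

\section{Systems near the threshold}\label{secnear}
Call a system \emph{$(+)$-good} if $h\leq\chi$, and \emph{$(-)$-good} if $h=0$. Let $\sigma$ be a sign. In Lemma~\ref{split}, if all $E_j$ are $\sigma$-good, then so is $D$.

Fix $x\in\partial\Omega_N$ with $x_1=0$, and an index $c\geq2$ with $x_c>0$. For every $\bN$ with $|\bN|=N$, define the \emph{uniform density} $u$ by $u_\tau=x_{|\tau|}\,|\tau|!/\tau!$. By \eqref{refine} and Lemma~\ref{omega},
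\begin{equation}\label{critical}
a_\bN(u)=0,\qquad a_k(u)>0\quad(0\leq k\leq\bN,\ k\neq\bN).
\end{equation}
We need only the case $\nu=N$ of the next proposition. The other cases serve the induction.

\begin{proposition}\label{near}
Let $1\leq\nu\leq N$ and $s=N-\nu$. There is an $\eta>0$ with the following property. For every positive integer $q$ there is a positive integer $b_0$, and for every positive multiple $b$ of $b_0$ there is a constant $C$, such that a system $D$ on $(\PP^1)^s\times\PP^\nu$ with parameters $(b,\dots,b,f)$ is $\sigma$-good provided that
\begin{enumerate}
\item its density $\rho$ is within $\eta$ of the uniform density;
\item $q\rho_\tau\in\Z$ whenever the last entry of $\tau$ is $0$;
\item $\sigma\chi(D)\geq Cf^{\nu-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu=1$. For small $\eta$, the density $\rho^\circ$ of $D^\circ$ lies in $\Omega_{\one-\eps_N}$ by \eqref{critical}. By (2), only finitely many $\rho^\circ$ occur. So Lemma~\ref{cube}(b) applies, with $C=2^Nb^s$.

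Now let $\nu\geq2$, and let $\eta'$ be the constant for $\nu-1$. We will repeatedly split $b$ off the last parameter, until the remaining system is far enough from the threshold for Proposition~\ref{away}.

\emph{Step 1: choice of constants.} Put $\bN=(\one,\nu)$ and $\bN_j=(\one,j,\nu-j)$, with uniform densities $u$ and $u^j$. Write types for $\bN$ as $(T,i)$ with $T\in\{0,1\}^s$, and their splittings as $(T,l,i-l)$. Note that
$$
u^j_{(T,0,i)}=u_{(T,i)},\qquad u^j_{(T,1,i-1)}=i\,u_{(T,i)}.
$$
Choose a type $\tau^*=(T^*,i^*)\leq\bN$ with $|\tau^*|=c$ and $i^*=\min(c,\nu)\geq2$. Put $\tau'=(T^*,1,i^*-1)$. For $2\leq j\leq\nu$, choose a type $\tau_j\leq\bN_j$ with $|\tau_j|=c$ and $l=\min(c,j)\geq2$. The uniform densities of all these types are positive.

For $j\geq2$, obtain $\bar u^j$ from $u^j$ by setting all coordinates with $l\geq2$ to zero. This lowers the coordinate $\tau_j$, so $\bar u^j\in\Omega_{\bN_j}$ by \eqref{rec} and \eqref{critical}. Choose $0<\gamma<\min(\eta',u^1_{\tau'})$ so small that the following hold:
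\begin{itemize}
\item the closed $\gamma$-neighborhood of $\bar u^j$ lies in $\Omega_{\bN_j}$ for all $j\geq2$;
\item $a_{\bN_1}$ has opposite nonzero signs at the two points obtained from $u^1$ by changing the coordinate $\tau'$ by $\pm\gamma$.
\end{itemize}
Choose $0<\beta<\gamma$ so that $a_{\bN_1}$ does not vanish on the closed $\beta$-neighborhoods of these two points.

For $\lambda,\eta>0$ put
\begin{align*}
\UU&=\{\rho\geq0\mid|\rho_{\tau^*}-u_{\tau^*}|\leq2\lambda,\ |\rho_\tau-u_\tau|\leq2\eta\text{ for }\tau\neq\tau^*\},\\
\UU_\pm&=\{\rho\in\UU\mid\pm(u_{\tau^*}-\rho_{\tau^*})\geq\lambda\}.
\end{align*}
Take $\lambda<\beta/2$ small, and then $\eta<\min(\lambda,\beta/(4\nu))$ much smaller. By \eqref{rec} and \eqref{critical}, we can arrange that $\UU_+\subset\Omega_\bN$ and that $a_\bN<0$ on $\UU_-$. We can also arrange that the coordinates $\rho_\tau$ with $|\tau|=c$ are positive on $\UU$.

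Given $q$, choose a multiple $q'$ of $q$ with $1/q'<\beta/4$. Let $b_0$ be a large common multiple of $q'$ and of the integer that the induction provides for $\nu-1$ and $q'$. Here large means two things, for systems with all parameters at least $b_0$. First, Proposition~\ref{away} applies to $\UU_\pm$, to the $\gamma$-neighborhoods of the $\bar u^j$, and, for $j\geq2$, to the densities for $\bN_j$ that are bounded by $2+\|u^j\|+\gamma$ and have coordinate $\tau_j$ equal to $2$. Second, the error term in \eqref{asymp} is less than half of $|a_\bN|$ on $\UU_\pm$, and less than half of $|a_{\bN_1}|$ on the two $\beta$-neighborhoods.

Fix a multiple $b$ of $b_0$, and let $C'$ be the constant for $\nu-1$, $q'$ and $b$. From now on, implied constants and the meaning of ``large'' may depend on all these choices. They do not depend on $D$, on $C$, or on the index $t$ below.

\emph{Step 2: one splitting.} We construct systems $D=D^0,D^1,\dots$ on $(\PP^1)^s\times\PP^\nu$, with last parameters $f_t=f-tb$. For $\tau=(T,i)\neq\tau^*$, we prescribe the number of subspaces of type $\tau$ in $D^t$ to be
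$$
m^t_\tau=\begin{cases}
m_\tau&\text{if }i=0,\\
m_\tau-b^{|T|+1}\lfloor q'\rho_\tau t\rfloor/q'&\text{if }i=1,\\
\lceil\rho_\tau b^{|T|}f_t^{\,i}\rceil&\text{if }i\geq2.
\end{cases}
$$
Here $m_\tau$ and $\rho_\tau$ refer to $D$. While $f_t>0$, these are nonnegative integers, they are nonincreasing in $t$, and the corresponding densities are $\rho_\tau+O(1/f_t)$.

Suppose that $D^t$ has been constructed, that $f_t$ is large, and that the density of type $\tau^*$ in $D^t$ differs from $u_{\tau^*}$ by less than $\lambda$. Apply Lemma~\ref{split} with $e'=b$ and $e''=f_{t+1}$, assigning split types as follows.
\begin{itemize}
\item If $\sigma=-$, give each of the types $\tau_2,\dots,\tau_\nu$ exactly enough subspaces to have density $2$. For a type $(T,l,i-l)$ this takes $O(f_t^{i-2})$ subspaces of type $(T,i)$. No other type with $l\geq2$ is used. If $\sigma=+$, no type with $l\geq2$ is used at all.
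\item For $\tau\neq\tau^*$, let $m_\tau^{t+1}$ subspaces have $l=0$, and let the rest have $l=1$.
\item Give the type $\tau'$ to $k$ subspaces of type $\tau^*$, and let the rest have $l=0$. The number $k$ will be chosen below, among the values for which the density of $\tau'$ is within $\gamma$ of $u^1_{\tau'}$. In particular $k=O(f_t^{i^*-1})$.
\end{itemize}
There are enough subspaces for this. Indeed, for $\tau=(T,i)\neq\tau^*$ with $|\tau|=c$ and $i\geq2$, the difference $m^t_\tau-m^{t+1}_\tau$ has order $f_t^{i-1}$, and $m^t_{\tau^*}$ has order $f_t^{i^*}$.

Let $E_0,\dots,E_\nu$ be the resulting systems, and put $D^{t+1}=E_0$. The density of $\tau^*$ changes by $O(1/f_t)$, so the density of $D^{t+1}$ lies in $\UU$.

In $E_j$, a type $(T,0,i)$ has the same density as $(T,i)$ has in $D^{t+1}$. A type $(T,1,0)$ has a density in $\frac1{q'}\Z$ that is within $1/q'$ of $\rho_{(T,1)}$. A type $(T,1,i-1)\neq\tau'$ with $i\geq2$ has density $i\rho_{(T,i)}+O(1/f_t)$. So all types with $l\leq1$, other than $\tau'$, have densities within $\beta$ of the uniform ones.

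For $j\geq2$, it follows from Proposition~\ref{away} that $E_j$ is $\sigma$-good. If $\sigma=+$, its density is within $\gamma$ of $\bar u^j$. If $\sigma=-$, one coordinate of its density is $2$, and we use Lemma~\ref{omega}(a). Also, $\chi(E_j)=O(f_t^{\nu-2})$.

It remains to choose $k$. At the two ends of its range, $\chi(E_1)$ has opposite signs, and its absolute value has order $f_t^{\nu-1}$. Increasing $k$ by one adds a subspace of type $\tau'$ and removes one of type $(T^*,0,i^*)$. By \eqref{chi} and \eqref{asymp}, this changes $\chi(E_1)$ by $O(f_t^{\nu-i^*})$, which is $O(f_t^{\nu-2})$. Hence we can choose $k$ so that
$$
\sigma\chi(E_1)\geq C'f_{t+1}^{\nu-2},\qquad\chi(E_1)=O(f_t^{\nu-2}).
$$
Then $E_1$ satisfies (1), (2) and (3) for $\nu-1$ and $q'$, so it is $\sigma$-good.

We conclude that $D^t$ is $\sigma$-good if $D^{t+1}$ is, and that
\begin{equation}\label{drift}
\chi(D^{t+1})=\chi(D^t)+O(f_t^{\nu-2}).
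\end{equation}

\emph{Step 3: termination.} There are at most $f$ splittings. So \eqref{drift} gives $|\chi(D^t)-\chi(D)|\leq C_1f^{\nu-1}$ for every $D^t$ constructed, with $C_1$ independent of $C$. If $C\geq2C_1$, then (3) gives $\sigma\chi(D^t)\geq C/2$. On the other hand, $\chi(D^t)=O(f_t^\nu)$, because the density of $D^t$ lies in $\UU$. Thus, for $C$ large, every $f_t$ that occurs is large enough for Step 2.

Since $f_t$ decreases, the construction must stop, and it can stop only at a system $D^t$ with density in $\UU_+\cup\UU_-$. On these sets $\chi$ has the sign of $a_\bN$, so the density lies in $\UU_\sigma$. By Proposition~\ref{away}, $D^t$ is $\sigma$-good. Hence so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding a general hyperplane multiplies $I$ by a linear form, and replaces $P(d)$ and $Q(y)$ by $P(d-1)$ and $Q(y-1)$. The empty arrangement is trivial. So we may assume that $m\geq1$ and that all $c_i\geq2$.

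For real $y>0$, put $\rho(y)=(m_c/y^c)_c$. Then
$$
Q(y)=y^Na_N(\rho(y)),\qquad Q'(y)=y^{N-1}a_{N-1}(\rho(y)).
$$
By Lemma~\ref{omega}, the set of $y$ with $\rho(y)\in\Omega_N$ is an open half-line with a positive endpoint. The polynomial $Q$ is positive on it and vanishes at the endpoint. So this endpoint is $\theta$, and $\rho(\theta)$ lies in the compact set
$$
Z=\{x\in\partial\Omega_N\mid x_1=0\}.
$$
In particular $m_c\leq\theta^c$. If $\theta$ is bounded, then so is $m$, and Theorem~\ref{old} gives the result for a suitable $C$. So we may assume that $\theta$ is as large as we like in terms of $N$.

Apply Proposition~\ref{near} with $\nu=N$ at each point of $Z$. By compactness there are $\eta,C_0>0$, depending only on $N$, such that a system on $\PP^N$ with parameter $e$ is $\sigma$-good whenever its density is within $\eta$ of $Z$ and $\sigma\chi\geq C_0e^{N-1}$.

By Lemma~\ref{omega}(a) and (c), there is a $\delta>0$ such that, for $y\geq(1-\delta)\theta$, the vector $\rho(y)$ projects into a fixed compact subset of $\Omega_{N-1}$. In this range $Q'(y)\geq\epsilon y^{N-1}$ for a fixed $\epsilon>0$. By \eqref{asymp}, our arrangement with parameter $e$ in this range has
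$$
\chi=P(e-1)=Q(e)+O(e^{N-1}).
$$
Choose an integer $C_2$ that is large in terms of $C_0$, $\epsilon$ and this implied constant, and put
$$
e_-=\lfloor\theta\rfloor-C_2,\qquad e_+=\lceil\theta\rceil+C_2.
$$
For large $\theta$, the densities $\rho(e_\pm)$ are within $\eta$ of $Z$, and $\pm P(e_\pm-1)\geq C_0e_\pm^{N-1}$. Therefore
$$
h_I(e_--1)=0,\qquad h_I(e_+-1)\leq P(e_+-1).
$$
The first statement gives $I_d=0$ for all $d<e_-$.

Next apply Proposition~\ref{away}(b) to a hyperplane section of $X$. As in the proof of \eqref{higher}, we get $H^i(\II_X(e-1))=0$ for $i\geq2$ and $e\geq(1-\delta)\theta$. Hence
$$
h^1(\II_X(e_+-1))=h_I(e_+-1)-P(e_+-1)\leq0.
$$
For large $\theta$, it follows that $H^i(\II_X(e_+-i))=0$ for all $i>0$. So $\reg(I)\leq e_+$, and $h_I(d)=P(d)$ for all $d\geq e_+$.

Transversal arrangements form a flat family, so these vanishing statements pass from the generic arrangement to a general one over $K$.
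\end{proof}

\begin{proof}[Proof of Proposition~\ref{twomore}]
Identify $V$ with the binary forms of degree $N$, so that multiplication gives a map $(K^2)^N\to V$. Let $U$ be the space of forms of degree $d$ on $K^2$, and let $S=\operatorname{Sym}(U^*)$, a polynomial ring in $d+1$ variables. Pullback identifies $R_d$ with the symmetric tensors in $U^{\otimes N}$, that is, with $S_N^*$. This is Hermite reciprocity. Evaluation at a product $p_1\cdots p_N$ corresponds to $L_{p_1}\cdots L_{p_N}\in S_N$, where $L_p\in U^*$ is evaluation at $p$.

Specialize $V_i$ to the space of multiples of $p_i^{c_i}$, for pairwise independent $p_1,\dots,p_m\in K^2$. By semicontinuity,
$$
h_I(d)\leq\dim\big(S/(L_{p_1}^{c_1},\dots,L_{p_m}^{c_m})\big)_N.
$$
Any $d+1$ of the $L_{p_i}$ are independent. So for $m\leq d+1$ the quotient is a complete intersection, and the right side is $P(d)$. For $m=d+2$ we use Stanley's theorem \cite{St}: in characteristic $0$, multiplication by any power of $y_0+\cdots+y_d$ has maximal rank in each degree on a quotient of $K[y_0,\dots,y_d]$ by powers of all the variables. It shows that the right side is $\max(P(d),0)$.

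The inequality $h_I(d)\geq P(d)$ follows from \eqref{ses} by induction on $m$, for all $N$ at once. Indeed, the first $m-1\leq d+1$ subspaces and their traces on $V_m$ both satisfy $h=\chi$ in degree $d$.
\end{proof}

\section{Application to Generalized Principal Component Analysis}
In Generalized Principal Component Analysis one estimates values of $h_I$ from data points lying on an unknown arrangement, and tries to read off the dimensions of the subspaces. Derksen \cite{D} showed that the values in degrees $m,\dots,m+N$ suffice for a transversal arrangement. For a general arrangement, much lower degrees are enough, and $m$ need not be known.

\begin{proposition}
For a general arrangement, the $N+1$ values
$$
h_I(d),\qquad\alpha(I)+2C\leq d\leq\alpha(I)+2C+N,
$$
determine $m_1,\dots,m_N$. If all codimensions are at least $c$, then these degrees are $O(m^{1/c})$.
\end{proposition}
\begin{proof}
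By Corollary~\ref{correg} these degrees exceed $\theta+C$, so the given values determine $P$. The polynomials $\binom{d+k}{k}$ with $0\leq k\leq N$ are linearly independent. Hence $P$ determines $\prod_j(1-z^j)^{m_j}$ modulo $z^{N+1}$. As in \cite{D}, we recover $m_1,\dots,m_N$ one after another from this series.

The last assertion is clear for $c=1$ from Theorem~\ref{old}. For $c\geq2$, the point $\rho(\theta)$ lies on $\partial\Omega_N$, which is bounded away from $0$. So $m_j\geq\epsilon\theta^j$ for some $j\geq c$, with $\epsilon>0$ depending only on $N$. Thus $\theta=O(m^{1/c})$.
\end{proof}

\end{document}
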